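\documentclass[10pt,reqno]{article}
\usepackage[b5paper,top=1.1in,left=0.85in,right=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\val}{\operatorname{val}}
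\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Parabolic Positive Representations from Frozen Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short construction of Ip's parabolic positive representations of $\cU_q(\g_\R)$ and its modular double. Each of the generators $e_i,f_i$ is a single frozen variable in a suitable seed, and the quantum group relations follow from two inequalities for valuations attached to the frozen vertices. The argument covers every Lie type and does not assume the Borel case. We prove irreducibility when $q$ is not a root of unity and the parameter is regular. Irreducibility for the remaining parameters is not settled here.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Parabolic positive representations}
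Let $q=e^{\pi\ii b^2}$ with $0<b<1$. The \emph{positive representations} $\cP_\lambda$ of Frenkel and Ip \cite{FI,Ip1,Ip2} are quantum principal series on which the generators of $\cU_q(\g_\R)$ act by positive operators. They come from an embedding of the Drinfeld double $\fD_q(\g)$ into a quantum torus algebra \cite{SS,Ip4,GS}. In \cite{Ip5}, Ip replaced the Borel subgroup by an arbitrary parabolic subgroup. His proof starts from $\cP_\lambda$, follows its generators through Coxeter moves in order to split off the Levi part, and reassembles what is left by means of a generalized Heisenberg double. The later papers \cite{IM,IY} build on that construction, and we know of no other proof.

\subsection*{Main results}
Let $\g$ be simple, and let $J$ be a proper subset of its Dynkin nodes $I$. Write $w_0=w_Jw$, where $w_0$ and $w_J$ are the longest elements of $W$ and $W_J$. Let $\bi=(i_1,\dots,i_m)$ be any reduced word of $w$, and let $\bD(\bi)$ be its double quiver. We view $\lambda\in\R^{I\setminus J}$ as the linear form with $\lambda(\alpha_i)=\lambda_i$, where $\lambda_j:=0$ for $j\in J$. It is \emph{regular} if it vanishes on no root outside the subsystem $\Phi_J$.

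\begin{MainThm}\leavevmode
\begin{enumerate}
\item There is a homomorphism $\fD_q(\g)\to\cX_q^{\bD(\bi)}$ whose image consists of universally Laurent elements.
\item For every $\lambda\in\R^{I\setminus J}$, a polarization turns it into a representation $\cP^J_\lambda$ of $\cU_q(\g_\R)$ on a dense subspace $\cD\subset L^2(\R^m)$. The generators are positive and essentially self-adjoint on $\cD$.
\item Put $b_i^2=d_ib^2$. The powers $1/b_i^2$ of the generators give a representation of $\cU_{q^\vee}({}^L\g_\R)$ on $\cD$, and the two sets of generators commute up to sign.
\item Take $\cP_\lambda$ in a word $(\bi_J,\bi)$, where $\bi_J$ is a reduced word of $w_J$. Discard the monomials that involve a momentum of $\bi_J$, and set the positions of $\bi_J$ to zero. The result is $\cP_\lambda^J$.
\item If $b^2\notin\Q$ and $\lambda$ is regular, then $\cP_\lambda^J$ is irreducible: a bounded operator that strongly commutes with the generators is a scalar.
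\end{enumerate}
\end{MainThm}

Part 4 is the sense in which \cite{Ip5} calls $\cP_\lambda^J$ a twisted quantization of parabolic induction.

The proof of part 1 runs as follows. Each level $i$ of $\bD(\bi)$ has two frozen vertices $l_i$ and $r_i$. Each of them defines a valuation that does not depend on the seed, so that it can be computed where convenient. We find a seed in which $e_i=X_{r_i}$ and $K_i=X_{l_i+r_i}$. There the two valuations bound the pairing with $r_i$ from opposite sides. For $f_j$ the bounds coincide, which gives the commutator. For $e_j$ they leave exactly the range that the Serre relation allows. We use neither $\cP_\lambda$ nor a Heisenberg double, and no relation is checked by expanding $e_i$.

\subsection*{Irreducibility}
Parts 1--4 hold in the full generality of \cite{Ip5}. \emph{Part 5 is weaker than the statement of \cite{Ip5}, which asserts irreducibility with no condition on $\lambda$ or $b^2$.} There it is deduced in two sentences from the irreducibility of $\cP_\lambda$. We could not make that deduction precise. Moreover Ip and Tan \cite{IT}, who have just given a complete proof for $\cP_\lambda$ in type $A$, leave the other types to future work. We therefore quote no irreducibility result, and give an independent proof for all types and all $J$, at the price of the two hypotheses in part 5.

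\subsection*{Earlier ideas}
The quiver, the polarization and the description of the generators by paths are due to Ip \cite{Ip4,Ip5}, and in type $A$ with $J=\emptyset$ the quiver is due to Schrader and Shapiro \cite{SS}. Defining a function as a frozen variable in a seed where it is a sink is the device of \cite{GHKK,GS}. Our valuations are the tropical points \cite{FG1} given by the frozen rows of the exchange matrix. We have not seen them used to derive the quantum group relations. Lemma \ref{deo} is a case of a result of Deodhar \cite{De}, and it takes the place of the lemma on Coxeter moves in \cite{Ip5}. The unitary mutation operators are those of \cite{FG2}. Part 5 adapts the splitting by central characters of Beilinson and Bernstein \cite{BB}, using Feigin's homomorphism in the form given in \cite{Be} and the virtual highest weight vectors of \cite{Ip3}.

\subsection*{Outline}
Section \ref{sec:pre} fixes notation and states the two results quoted in the proof of part 1. Section \ref{sec:frozen} contains two general lemmas on frozen vertices. Parts 1--4 are proved in Section \ref{sec:ppr} and part 5 in Section \ref{sec:irr}. Section \ref{sec:ex} gives an example, and Section \ref{sec:open} describes what remains open.

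\section{Preliminaries}\label{sec:pre}

\subsection{Quantum groups}
Put $c_{ij}=\frac12(\alpha_i,\alpha_j)$, $d_i=c_{ii}$, $a_{ij}=2c_{ij}/d_i$ and $q_i=q^{d_i}$, with $d_i=1$ for long roots. Until Section \ref{sec:pos}, $q$ is formal and the ground ring is $\mathbb{C}[q^{\pm1/12}]$.

\begin{Def}
The algebra $\fD_q(\g)$ has generators $e_i,f_i$ and commuting invertible generators $K_i,K_i'$. The products $K_iK_i'$ are central, and
\begin{gather}
K_i'e_j=q^{-2c_{ij}}e_jK_i',\qquad K_i'f_j=q^{2c_{ij}}f_jK_i',\label{KK}\\
[e_i,f_j]=\delta_{ij}(q_i-q_i^{-1})(K_i'-K_i),\label{EF}\\
\sum_{s=0}^{1-a_{ij}}(-1)^s\begin{bmatrix}1-a_{ij}\\ s\end{bmatrix}_{q_i}g_i^s\,g_j\,g_i^{1-a_{ij}-s}=0\qquad(i\ne j,\ g=e,f).\label{Serre}
\end{gather}
Its quotient by $K_iK_i'=1$ is $\cU_q(\g)$. In $\cU_q(\g_\R)$ the generators are self-adjoint and $q^*=q^{-1}$.
\end{Def}

We need two facts about $w=w_Jw_0$. First, $w\alpha_i$ is either negative or a simple root $\alpha_j$ with $j\in J$. Second, the positive roots made negative by $w^{-1}$ are those outside $\Phi_J$. The highest root is one of them, so every index occurs in $\bi$.

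\subsection{Quantum torus algebra}
A \emph{seed} is a lattice $\Lambda$ with a skew form and a basis of \emph{vertices}. Each vertex $v$ is frozen or mutable and has a multiplier $d_v$, and $\pr vz\in d_v\Z\cap d_z\Z$ whenever $z$ is mutable. If $\pr v{v'}>0$ we draw an arrow $v\to v'$ of \emph{weight} $\pr v{v'}/\sqrt{d_vd_{v'}}$. The quantum torus algebra has basis $X_\gamma$, $\gamma\in\Lambda$, with $X_\gamma X_\delta=q^{-\pr\gamma\delta}X_{\gamma+\delta}$.

Mutation at $z$ adds, for each pair $v\to z\to v'$, an arrow $v\to v'$ whose weight is the product of the two weights. Opposite arrows cancel, and the arrows at $z$ are reversed. For either sign $\epsilon$, the map
\[
m_\epsilon(z)=-z,\qquad m_\epsilon(v)=v+\max(0,\epsilon\pr zv/d_z)\,z\quad(v\neq z)
\]
is an isometry from the new lattice to the old one. With $\Psi(X)=\prod_{n\ge0}(1+q_z^{2n+1}X)^{-1}$ and $q_z=q^{d_z}$, the two skew fields of fractions are identified by
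\begin{equation}\label{mut}
X'_\gamma=\Ad_{\Psi(X_z)}X_{m_+\gamma}=\Ad_{\Psi(X_z^{-1})^{-1}}X_{m_-\gamma}.
\end{equation}
Thus $X'_\gamma=X_{m_\epsilon\gamma}\,G(X_z^\epsilon)$, where $G$ is rational, $G(0)=1$, and $G=1$ if $\pr z\gamma=0$. Mutation preserves the degree in each frozen variable. A monomial that commutes with all mutable variables is a monomial in every seed.

A frozen vertex $v$ is a \emph{sink} if $\pr zv\ge0$ for all mutable $z$. We quote the following form of the quantum Laurent phenomenon of \cite{BZ}.

\begin{Prop}[{\cite[Proposition 13.11]{GS}}]\label{laurent}
If $v$ is a sink, then $X_v$ is universally Laurent, that is, a Laurent polynomial in every seed.
\end{Prop}

\subsection{The double quiver}
Number the letters of the word $(i_m,\dots,i_1,i_1,\dots,i_m)$ by $k=-m,\dots,-1,1,\dots,m$, so that $i_{-k}=i_k$. For $k>0$ put $\beta_k=s_{i_m}\cdots s_{i_{k+1}}\alpha_{i_k}$.

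\begin{Def}
Let $\Lambda$ have a basis consisting of a vector $x_k$ for each letter, a vector $h_j$ for each $j\in I$, and a vector $y_a$ for each simple root $\alpha_a$ among the $\beta_k$. Set
\begin{equation}\label{form}
\pr{x_k}{x_{k'}}=c_{i_ki_{k'}}\ \ (k<k'),\qquad \pr{x_k}{h_j}=c_{i_kj},\qquad \pr{y_a}{x_{\pm k}}=d_a\ \ (\beta_k=\alpha_a),
\end{equation}
and let the other pairings vanish. If $j$ occurs at the places $k_1<\dots<k_n$, the vertices of $\bD(\bi)$ on \emph{level} $j$ are
\[
l_j=x_{k_1},\quad x_{k_2}-x_{k_1},\quad\dots,\quad x_{k_n}-x_{k_{n-1}},\quad r_j=h_j-x_{k_n},
\]
with multiplier $d_j$. The \emph{middle} vertex of the level is the one of the form $x_k-x_{-k}$. The remaining vertices are the \emph{extra} vertices $y_a$, with multiplier $d_a$. Only the $l_j$ and $r_j$ are frozen.
\end{Def}

This is the quiver of \cite{Ip5}, written in the basis of partial sums along the levels. If $v$ is the vertex on level $j$ between the letters $k'<k''$, then \eqref{form} gives
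\begin{equation}\label{local}
\pr{x_k}v=\begin{cases}d_j,&k\in\{k',k''\},\\ 2c_{i_kj},&k'<k<k'',\\0,&\text{otherwise.}\end{cases}
\end{equation}
This also holds for $v=r_j$ with $k''=\infty$, and for $v=l_j+h_j$ with $k'=-\infty$.

Our second quoted result concerns quivers only.

\begin{Prop}[{\cite[Section 7]{Ip4}, \cite[Section 10]{GS}}]\label{braid}
A braid move $\bi\to\bi'$ takes $\bD(\bi)$ to $\bD(\bi')$ by a sequence of mutations that depends only on the move. The mutated vertices lie between two letters of the move, or between their mirror images. The frozen, middle and extra vertices keep their names.
\end{Prop}

The statement for longest words suffices here, since $\bi$ is the tail of the longest word $(\bi_J,\bi)$ and the mutations take place inside the two halves.

\section{Frozen vertices}\label{sec:frozen}

For a frozen vertex $v$, put
\[
\val_v\Big(\sum a_\gamma X_\gamma\Big)=\min\{\pr v\gamma: a_\gamma\ne0\}.
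\]
This extends to a valuation of the skew field.

\begin{Lem}\label{val}
The valuation $\val_v$ does not depend on the seed. If $X_v$ and $X_v'$ are the variables of $v$ in two seeds, then $\val_v(X_v^{-1}X'_v-1)\ge d_v$.
\end{Lem}
\begin{proof}
It is enough to treat one mutation, at $z$. Choose $\epsilon$ with $\epsilon\pr vz\ge0$. Then $m_\epsilon v=v$, so $m_\epsilon$ preserves the pairing with $v$. Write $X'_\gamma=X_{m_\epsilon\gamma}G(X_z^\epsilon)$. If $\pr vz=0$, then $X_v'=X_v$ and the mutation preserves the grading by $\pr v\cdot$. Otherwise $\val_v(X_z^\epsilon)\ge d_v$, and hence $\val_v(G(X_z^\epsilon)-1)\ge d_v$. The leading terms $X_{m_\epsilon\gamma}$ are then distinct monomials, which cannot cancel.
\end{proof}

\begin{Lem}\label{path}
Let $v_0\to v_1\to\dots\to v_n$ be a path of arrows of weight $1$, whose vertices have the same multiplier $d$, with $v_0,v_n$ frozen and the others mutable. Assume that no other arrows join its vertices, disregarding those between $v_0$ and $v_n$. Put $\gamma_s=v_0+\dots+v_s$, and assume that every mutable $z$ off the path satisfies
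\[
\pr z{\gamma_s}\ge0\quad(s<n),\qquad\pr z{\gamma_n}=0.
\]
After mutation at $v_1,\dots,v_{n-1}$, the vertex $v_0$ is a sink and
\[
X'_{v_0}=X_{\gamma_0}+\dots+X_{\gamma_{n-1}},\qquad X'_{v_0+v_n}=X_{\gamma_n}.
\]
\end{Lem}
\begin{proof}
For $n=1$ there is nothing to prove. Otherwise mutate at $v_1$. By \eqref{mut}, we get $X'_{v_0}=X_{\gamma_0}+X_{\gamma_1}$, and $X'_{v_0+v_2+\dots+v_s}=X_{\gamma_s}$ for $s\ge2$. The new pairing of $z$ with $v_0$ is $\min(\pr z{\gamma_0},\pr z{\gamma_1})$, and its pairings with the later partial sums are unchanged. The vertex $v_1$ now pairs to $d$ with $v_0$, and to $0$ with the later partial sums. So the path $v_0\to v_2\to\dots\to v_n$ satisfies the hypotheses, and we conclude by induction.
\end{proof}

\section{Parabolic positive representations}\label{sec:ppr}

\subsection{The generators}
In the seed $\bD(\bi)$, define
\begin{equation}\label{fdef}
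f_j=\sum_{k:\,i_k=j}X_{x_k},\qquad K_j'=X_{h_j}.
\end{equation}
Since $K'_j$ commutes with the mutable variables, it is a monomial in every seed, and we keep the name $h_j$ for its exponent. In every seed,
\begin{equation}\label{wt}
\pr{l_i}{h_j}=c_{ij}=-\pr{r_i}{h_j},\qquad\pr z{h_j}=0\quad(z\text{ mutable}).
\end{equation}

\begin{Def}
A seed in the mutation class of $\bD(\bi)$ is
\begin{itemize}
\item an \emph{$f_i$-seed} if $l_i$ is a sink, $X_{l_i}=f_i$ and $l_i+r_i=h_i$;
\item an \emph{$e_i$-seed} if $r_i$ is a sink and $l_i+r_i+h_i$ lies in the kernel of the form.
\end{itemize}
\end{Def}

An $f_i$-seed exists by Lemma \ref{path}, applied to level $i$. Indeed, the partial sums are $h_i$ and the $x_k$ with $i_k=i$, and the hypotheses are read off from \eqref{form} and \eqref{local}. We prove the next statement in Section \ref{sec:blocks}.

\begin{Prop}\label{eseed}
An $e_i$-seed exists. It can be reached without mutating the middle vertex of any level outside $J$.
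\end{Prop}

In an $e_i$-seed we define
\begin{equation}\label{edef}
e_i=X_{r_i},\qquad K_i=X_{l_i+r_i}.
\end{equation}

\subsection{The relations}
\begin{proof}[Proof of part 1]
The elements $e_j,f_j$ are universally Laurent by Proposition \ref{laurent}. The $K_j,K_j'$ are monomials in every seed, and $K_jK_j'$ is central. In any seed, the exponents of $f_j$ equal $l_j$ and those of $e_j$ equal $r_j$, modulo mutable vertices. So \eqref{wt} gives \eqref{KK}.

Fix $i$, and write $l,r,h,d,c$ for $l_i,r_i,h_i,d_i,c_{ij}$. By \eqref{wt}, the sum $\pr l\gamma+\pr r\gamma$ takes the following value on every exponent $\gamma$:
\begin{equation}\label{sum}
\begin{array}{c|cc}
&\text{of }f_j&\text{of }e_j\\\hline
\text{in an $e_i$-seed}&c&-c\\
\text{in an $f_i$-seed}&-c&c
\end{array}
\end{equation}
We claim that, in every seed,
\begin{equation}\label{ineq}
\val_l(f_j-\delta_{ij}X_l)\ge c,\qquad\val_r(f_j-\delta_{ij}X_{h-r})\ge0.
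\end{equation}
Consider first $\bD(\bi)$ and a letter with $i_k=j$. If $j\neq i$, then $c\le0$, $\pr l{x_k}=\pm c$ and $\pr r{x_k}\in\{0,-2c\}$. If $j=i$, then $\pr l{x_k}=d$ unless $x_k=l$, and $\pr r{x_k}=0$ unless $x_k=h-r$. This proves \eqref{ineq} in $\bD(\bi)$. It passes to all seeds by Lemma \ref{val}, since $\val_lX_l=0$ and $\val_rX_{h-r}=-d$.

\emph{The commutator.} Work in an $e_i$-seed, where $\pr rl=d$ and $\pr l{h-r}=2d$. By \eqref{ineq}, every exponent $\gamma$ of
\[
f_j-\delta_{ij}(X_l+X_{h-r})
\]
satisfies $\pr l\gamma\ge c$ and $\pr r\gamma\ge0$. These two numbers add up to $c$, so $\pr r\gamma=0$. Hence
\[
[e_i,f_j]=\delta_{ij}[X_r,X_l+X_{h-r}]=\delta_{ij}(q_i-q_i^{-1})(K_i'-K_i).
\]

\emph{The Serre relations.} Let $j\ne i$. By the $q$-binomial theorem, the left side of \eqref{Serre} vanishes for $g_i=X_v$ and $g_j=X_\gamma$ as soon as
\[
\pr v\gamma\in\{c,\ c+d,\ \dots,\ -c\}.
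\]
In $\bD(\bi)$ the numbers $\pr{l_i}{l_j}$ and $\pr{r_i}{r_j}$ equal $\pm c$, and mutations change them by multiples of $d$. So the congruence $\pr v\gamma\equiv c\pmod d$ is automatic, and we only need $c\le\pr v\gamma\le-c$.

For $f_i$ and $f_j$, work in an $f_i$-seed. Then \eqref{ineq} and \eqref{sum} give $c\le\pr l\gamma\le-c$.

For $e_i$ and $e_j$, look first at $e_j$ in an $f_i$-seed. It commutes with $f_i=X_l$, so its exponents have $\pr l\gamma=0$, and then $\pr r\gamma=c$ by \eqref{sum}. Thus $\val_le_j=0$ and $\val_re_j=c$. In an $e_i$-seed, these two values and \eqref{sum} give $c\le\pr r\gamma\le-c$.
\end{proof}

\begin{Rem}\label{unique}
The choice of $e_i$-seed does not matter. Let $e'$ be defined by a second one. Then $\val_re'=0$ and $\val_le'=-d$, so by \eqref{sum} all exponents of $e'$ in the first seed have $\pr r\gamma=0$. But $\val_r(e'-X_r)\ge d$ by Lemma \ref{val}. Hence $e'=X_r$, and \eqref{EF} then determines $K_i$.
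\end{Rem}

\subsection{Proof of Proposition \ref{eseed}}\label{sec:blocks}
For $a\ne a''$ in $I$, let $M$ be the order of $s_as_{a''}$. The alternating word $(\dots,a,a'')$ with $M-1$ letters is called a \emph{block for $a$}. Its product sends $\alpha_a$ to a simple root $\alpha_{a'}$, where $a'=a''$ if $M=3$ and $a'=a$ otherwise.

\begin{Lem}\label{deo}
If $\sigma\in W\setminus\{1\}$ and $\sigma\alpha_a$ is simple, then $\sigma$ has a reduced word that ends with a block for $a$.
\end{Lem}
\begin{proof}
Choose $a''$ with $\sigma\alpha_{a''}<0$. Write $\sigma=\sigma'\nu$, where $\nu\in\langle s_a,s_{a''}\rangle$ and $\sigma'$ is minimal in its coset. Then $\nu\ne1$, the lengths add, and $\sigma'\alpha_a,\sigma'\alpha_{a''}>0$. Since $\sigma'\nu\alpha_a$ has height one, $\nu\alpha_a$ is simple. In the dihedral group, the block is the only element $\nu\neq1$ with this property.
\end{proof}

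Call the word $\bi$ \emph{adapted} to $i$ if it has one of the forms
\[
\text{(A)}\quad(\nu_n,\dots,\nu_1),\qquad\qquad\text{(B)}\quad(\dots,\underline{a_n},\nu_n,\dots,\nu_1),
\]
where $a_0=i$ and $\nu_s$ is a block for $a_{s-1}$ that sends $\alpha_{a_{s-1}}$ to $\alpha_{a_s}$. In case (A) we have $a_n\in J$. In case (B) the underlined letter has $\beta_k=\alpha_i$, so it carries the vertex $y_i$. If $w\alpha_i>0$, repeated use of Lemma \ref{deo} gives a word of the form (A). If $w\alpha_i<0$, a word ending in $i$ has the form (B). By Proposition \ref{braid} we may assume that $\bi$ is adapted.

\medskip\noindent\emph{The path.}
From now on we count as blocks only the $\nu_s$ with $M\ge3$, the underlined letter, and their mirror images. Between two consecutive blocks, $\alpha_i$ has been carried to some $\alpha_a$. Both blocks contain the letter $a$, and all letters between them are orthogonal to $\alpha_a$. So one vertex on level $a$ joins the two blocks. The only exception is the pair of underlined letters, which we join by $y_i$. Read from right to left, these vertices form a sequence
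\[
r_i=v_0,\ v_1,\ \dots,\ v_N=l_i,\qquad N\ge2,
\]
and all have multiplier $d_i$. The only middle vertex that can occur is that of level $a_n$ in case (A).

In a block $\nu_s$ of the right half, name the vertices touching its letters $z_0,\dots,z_M$, so that the $t$-th letter separates $z_{t-1}$ from $z_{t+1}$. Exactly two of them belong to our sequence, namely $r=z_{M-1}$ and then $l=z_1$.

Let $v$ belong to the sequence or be one of $z_2,\dots,z_{M-2}$. By \eqref{local}, $\pr{x_k}v$ vanishes outside the blocks that $v$ touches. So the arrows at $v$ are a sum of contributions from these blocks. (Here we ignore arrows between two right frozen vertices, and for $v=l_i$ we are describing the pairings with $l_i+h_i$.) By \eqref{local}, the contribution of $\nu_s$ is
\begin{equation}\label{block}
z_{t+1}\xrightarrow{\ \tau\ }z_t,\qquad z_{t-1}\longrightarrow z_{t+1},\qquad y\longrightarrow z_{M-2},
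\end{equation}
where $\tau^2=1,2,3$ for $M=3,4,6$, and unmarked arrows have weight $1$. The last arrow is present if the last letter of the block carries an extra vertex $y$. No other letter of the block can carry one, because its root $\beta_k$ is a combination, with positive coefficients, of $\alpha_i$ and the root of the last letter.

\medskip\noindent\emph{Mutations inside a block.}
We claim that, after mutations among $z_2,\dots,z_{M-2}$, a block of the right half contributes at $l$ and $r$ only
\begin{equation}\label{shape}
\begin{gathered}
\text{an arrow $r\to l$ of weight $1$,}\qquad\text{pairs $l\to z\to r$ of equal weights,}\\
\text{and possibly an arrow $y\to l$.}
\end{gathered}
\end{equation}
For the underlined letter (with $l=y_i$) and for $M=3$, this holds already. For $M=4$, mutate at $z_2$. The arrows $l\to z_0$ and $z_4\to r$ cancel, and $r\to l$ gets weight $\tau^2-1=1$. For $M=6$, mutate five times as follows. Each row lists the arrows at the vertex just before it is mutated.
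\[
\begin{array}{c|l|l}
\text{vertex}&\text{arrows from}&\text{arrows to}\\\hline
z_4&r\,(\tau),\ z_2,\ y&z_3\,(\tau),\ z_6\\
z_2&z_0,\ z_4&l\,(\tau),\ z_6\\
z_3&r\,(2),\ l,\ y\,(\tau)&z_4\,(\tau)\\
z_4&r\,(\tau),\ z_2,\ y\,(2)&z_3\,(\tau)\\
z_3&r,\ z_2\,(\tau),\ y\,(\tau)&l,\ z_4\,(\tau)
\end{array}
\]
What remains at $l$ and $r$ is $r\to l\to z_3\to r$ and $y\xrightarrow{\tau}l$. This proves the claim.

\medskip\noindent\emph{Conclusion.}
Perform these mutations in every block. The mutated vertices of one block touch no other block, so the blocks do not interfere. Passing to a mirror block exchanges $l$ with $r$ and reverses all arrows. So \eqref{shape} holds there too, with $y\to l$ replaced by an arrow $r\to y$ of the same weight.

Now $v_0\to\dots\to v_N$ is a path with no other arrows among its vertices. For $z$ off the path, each arrow from $z$ to the path is matched by an arrow of equal weight from a later vertex of the path to $z$. Thus Lemma \ref{path} applies. It makes $r_i$ a sink, with $X_{l_i+r_i}=X_{\gamma_N}$.

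It remains to see that $\gamma_N+h_i$ lies in the kernel. It pairs trivially with the mutable vertices, and with the $h_j$ by \eqref{wt}. For $j\neq i$ it pairs trivially with $l_j$, by the matching of arrows just described. Finally $\pr{l_i}{\gamma_N+h_i}=\pr{v_N}{v_{N-1}}+d_i=0$. These vectors span $\Lambda$. \qed

\subsection{Positivity and the modular double}\label{sec:pos}
On $L^2(\R^m)$ let $u_k$ be the coordinates and $p_k=\frac1{2\pi\ii}\partial/\partial u_k$. Put
\[
L_k(u)=d_{i_k}u_k+\sum_{s<k}(\alpha_{i_k},\alpha_{i_s})u_s,
\]
and define a linear map $\gamma\mapsto\hat\gamma$ by
\begin{equation}\label{pol}
\hat x_{\pm k}=p_k\pm\big(\tfrac12L_k(u)+\lambda_{i_k}\big),\qquad\hat h_j=\sum_{k>0}c_{ji_k}u_k+\lambda_j,\qquad\hat y_a=-d_au_k,
\end{equation}
where $\beta_k=\alpha_a$ in the last formula. By \eqref{form}, $[\hat\gamma,\hat\delta]=\pr\gamma\delta/2\pi\ii$. So $X_\gamma\mapsto e^{2\pi b\hat\gamma}$ is a polarization. It acts on the span $\cW$ of the products of polynomials, linear exponentials and Gaussians, which is a core for each $e^{2\pi b\hat\gamma}$.

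The only vertices that involve $\lambda$ are the $l_j$, with constant term $-\lambda_j$, and the middle vertices of the levels outside $J$. By Proposition \ref{eseed}, it follows that $e_i$ does not depend on $\lambda$, and that the exponent of $K_iK_i'$ has no constant term. This exponent is central, so $K_iK_i'$ acts as $1$.

We recall from \cite{FKV} the quantum dilogarithm
\[
\Phi_b(t)=\exp\int_{\R+\ii0}\frac{e^{-2\ii ts}}{4\sinh(bs)\sinh(s/b)}\frac{ds}s,\qquad|\operatorname{Im}t|<\frac{b+b^{-1}}2 .
\]
It has modulus one on $\R$, it is invariant under $b\mapsto b^{-1}$, and
\[
\Phi_b(t-\tfrac{\ii b}2)=(1+e^{2\pi bt})\Phi_b(t+\tfrac{\ii b}2),\qquad\Phi_b(t)\Phi_b(-t)=\Phi_b(0)^2e^{\pi\ii t^2}.
\]
Use the integral for $\operatorname{Re}t\le0$ and the last identity for $\operatorname{Re}t\ge0$. This shows that $\Phi_b^{\pm1}(t)=O(e^{2\pi|\operatorname{Re}t\operatorname{Im}t|})$ on closed substrips, and that $b\mapsto\Phi_b^{\pm1}\in L^\infty(\R)$ is real analytic.

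Let $\mu$ be a sequence of mutations starting at $\bD(\bi)$. Identify the successive lattices with $\Lambda$ by the maps $m_+$. Let $U_\mu$ be the product, from left to right over the mutated vertices $z$, of the unitaries $\Phi_{b\sqrt{d_z}}(\hat z/\sqrt{d_z})^{-1}$. For universally Laurent $A$, let $A_\mu$ be the operator on $\cW$ obtained by expanding $A$ in the last seed and replacing $X_\gamma$ by $e^{2\pi b\hat\gamma}$.

\begin{Lem}\label{weak}
For all $b>0$, all sequences $\mu,\mu'$ and all $\psi,\psi'\in\cW$,
\[
(U_\mu A_\mu\psi,\ U_{\mu'}\psi')=(U_\mu\psi,\ U_{\mu'}A_{\mu'}^*\psi').
\]
\end{Lem}
\begin{proof}
Both sides are real analytic in $b$, so we may take $b$ small. Let $\cH_R$ be the common domain of the operators $e^{2\pi b\ell}$, where $\ell$ runs over the real linear forms in $u,p$ of norm at most $R$. Moving $e^{2\pi b\ell}$ past a factor $\Phi^{\pm1}$ of $U=U_{\mu'}^{-1}U_\mu$ shifts the argument of that factor by an imaginary number of size $O(bR)$. For fixed $R$ and small $b$ this stays inside the strip. By the growth estimate, each factor then maps $\cH_{CR}$ into $\cH_R$, with $C$ independent of $b$ and $R$. For $R$ large, the functional equation shows that conjugation by the factor acts on these vectors as \eqref{mut} does. Applying this to the finitely many factors in turn gives $UA_\mu\psi=A_{\mu'}U\psi$, with $U\psi$ in the domain of every term of $A_{\mu'}$. Pair this identity with $\psi'$.
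\end{proof}

\begin{proof}[Proof of part 2]
Put $\cD=\sum_\mu U_\mu\cW$, and let $A$ act by $U_\mu\psi\mapsto U_\mu A_\mu\psi$. By Lemma \ref{weak} this is a well-defined $*$-representation of the universally Laurent elements, and it extends the action on $\cW$. Each generator is a monomial $X_\gamma$ in some seed. So it acts by a symmetric extension of $U_\mu e^{2\pi b\hat\gamma}U_\mu^{-1}|_{U_\mu\cW}$. The latter operator is positive and essentially self-adjoint, and hence so is the extension.
\end{proof}

\begin{proof}[Proof of part 3]
We have not used $b<1$ or the normalization of the inner product. So we may repeat the construction with the coroots $\alpha_i/d_i$, the parameter $b^{-1}$, the coordinates $d_{i_k}u_k$ and the weights $\lambda_i/d_i$. This gives a representation of $\cU_{q^\vee}({}^L\g_\R)$, where $q_i^\vee=e^{\pi\ii/b_i^2}$.

By \eqref{form} and \eqref{pol}, the effect is to replace each vertex $v$ by $v/d_v$, with multiplier $1/d_v$. This replacement commutes with the maps $m_+$, and it preserves our $e_i$-seeds and $f_i$-seeds. It leaves $U_\mu$ and $\cD$ unchanged, because $\Phi_b=\Phi_{1/b}$. So if a generator with index $i$ is $U_\mu e^{2\pi b\hat\gamma}U_\mu^{-1}$, its dual is $U_\mu e^{2\pi\hat\gamma/(bd_i)}U_\mu^{-1}$, which is its power $1/b_i^2$.

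In any seed, $X_v$ and the dual variable of $v'$ commute on $\cW$ up to the factor $e^{-2\pi\ii\pr v{v'}/d_{v'}}$. This is $\pm1$ if both vertices are frozen, and $1$ otherwise. Every generator is homogeneous in each frozen variable, so the last assertion follows.
\end{proof}

\subsection{Parabolic induction}
\begin{proof}[Proof of part 4]
Mark with a tilde the construction for the empty set and the word $(\bi_J,\bi)$. It gives $\cP_\lambda$. Indeed, \eqref{pol} reproduces the formulas of \cite{Ip1,Ip2} for $f_j$ and $K_j$, and also for $e_i$ when the word ends in $i$, and changes of word act there by the mutations of Proposition \ref{braid} \cite{Ip4}. For $f_j$ and $K_j$, the assertion is visible in \eqref{pol}.

For $e_i$, suppose first that $\bi$ is adapted and that, in case (A), $\bi_J$ ends in $a_n$. Then $(\bi_J,\bi)$ is adapted, with the same $\nu_s$. The two paths agree, except that in case (A) the middle vertex is replaced by three vertices $v,y_i,v'$. Lemma \ref{path} and Remark \ref{unique} give
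\[
e_i=A^++K_iA^-,\qquad\tilde e_i=A^++A^0+\tilde K_iA^- .
\]
Here $A^+$ is an expression in $r_i$ and the vertices between letters of the right copy of $\bi$, and $A^-$ is one in $l_i$ and the vertices between letters of the left copy. They are the same expressions in both quivers. The term $A^0$ is zero in case (B). In case (A) it consists of the terms that contain $v$ but not $v'$, so it has total degree $-1$ in the shifts $e^{2\pi bp_k}$ of $\bi_J$.

Braid moves within $\bi$ or within $\bi_J$ preserve this description. They transform $A^\pm$ in the same way in both quivers, and they mutate only vertices of total degree $0$. So the description holds for all words. The truncation removes $A^0$, and takes $\tilde K_i$ and the variables in $A^\pm$ to their counterparts for $\bi$.
\end{proof}

\section{Irreducibility}\label{sec:irr}
In this section $b^2\notin\Q$. Put $E_i=\ii e_i/(q_i-q_i^{-1})$ and $F_i=\ii f_i/(q_i-q_i^{-1})$. We use the theory of the simple finite-dimensional modules $V(\eta)$, and the following two results.
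\begin{itemize}
\item \emph{Harish-Chandra's theorem} \cite[Chapter 6 and 8.30]{Ja}. View a highest weight $\chi$ as a character of the root lattice. If $\chi$ and $\chi'$ have the same central character, then $\chi q^\rho$ and $\chi'q^\rho$ are $W$-conjugate on a sublattice of finite index.
\item \emph{Feigin's conjecture}, proved in \cite{Jo,Be}. For $q$ transcendental and $\bi$ reduced, the sums $\sum_{k>0,\,i_k=j}X_{x_k}$ generate the same skew field as $X_{x_1},\dots,X_{x_m}$.
\end{itemize}

\subsection{Finite-dimensional submodules}
For a complex weight $\theta$, put $\theta^k=s_{i_k}\cdots s_{i_1}\theta$ and $N_k(\theta)=(\theta^{k-1},\alpha_{i_k})/d_{i_k}$. Then
\begin{equation}\label{N}
\sum_{s\le k}N_s(\theta)\alpha_{i_s}=\theta-\theta^k,\qquad L_k(N(\theta))=(\theta,\alpha_{i_k}).
\end{equation}
Choose $\theta$ so that $(\theta^m,\alpha_j)=\frac{\ii}2(b^{-1}-d_jb)$ for all $j$. Our difference operators act on the space with basis $\ket n$, $n\in\Z^m$, where $u$ takes the value $N(\theta)+\ii bn$ on $\ket n$ and $e^{2\pi bp_k}\ket n=\ket{n+1_k}$. By \eqref{pol} and \eqref{N},
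\begin{equation}\label{act}
K_j\ket n=\chi_jq^{-(\alpha_j,\sum n_k\alpha_{i_k})}\ket n,\qquad X_{x_{\pm k}}\ket n=\big(\ii\chi_{i_k}^{-1}q^{L_k(n)}\big)^{\pm1}\ket{n+1_k},
\end{equation}
where $\chi_j=e^{\pi b(\theta^m-\theta,\alpha_j)-2\pi b\lambda_j}$. Thus $|\chi_j|=e^{-2\pi b\lambda_j}$. For $j\in J$ we have $\chi_j=1$, because $w^{-1}\alpha_j$ is a simple root of the same length.

For the moment we allow complex $\lambda$, so that the $\chi_j$ with $j\notin J$ are free variables. Let $\cB$ be the algebra generated by the $\chi_j^{\pm1}$ and the operators $X_\gamma$.

\begin{Lem}\label{hw}
We have $e_i\ket0=0$.
\end{Lem}
\begin{proof}
Since $e_i$ does not depend on $\lambda$, we may take $\chi=1$. By continuity we may take $q$ transcendental. Then $f_j\ket0=0$ and $K_j\ket0=\ket0$, so every $f_j$ kills $e_i\ket0$. Write $e_i\ket0=Y\ket0$, where $Y$ is a Laurent polynomial in $X_{x_1},\dots,X_{x_m}$ of the same weight as $e_i$. By \eqref{form} and \eqref{act},
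\[
(X_{x_k}+X_{x_{-k}})Y\ket0=\big(X_{x_k}Y-q^{(\alpha_{i_k},\alpha_i)}YX_{x_k}\big)\ket0 .
\]
Suppose that $Y\ne0$. Then conjugation by $Y$ agrees with the automorphism $X_{x_k}\mapsto q^{(\alpha_{i_k},\alpha_i)}X_{x_k}$ on Feigin's sums, and hence on each $X_{x_k}$. So the displayed vector vanishes for every $k$. By \eqref{act}, each $\ket n$ occurring in $Y\ket0$ has $L_k(n)=0$ for all $k$, which forces $n=0$. This contradicts the weight of $e_i\ket0$.
\end{proof}

Let $P_J^+$ be the set of dominant integral weights orthogonal to $\Phi_J$. For $\eta\in P_J^+$, let $\xi$ be the coefficient of the highest weight vector of $V(\eta)$. Using divided powers, define
\[
\phi_\eta(v)=\sum_{n\ge0}\xi\big(E_{i_1}^{(n_1)}\cdots E_{i_m}^{(n_m)}v\big)\ket n,\qquad v\in V(\eta).
\]
At $\chi=q^\eta$, that is $\chi_j=q^{(\eta,\alpha_j)}$, this map is a module homomorphism. For $K_j$ this is clear. For $F_j$, move $F_j$ to the left by
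\[
[E_j^{(n+1)},F_j]=\frac{q_j^{-n}K_j-q_j^{n}K_j^{-1}}{q_j-q_j^{-1}}E_j^{(n)}
\]
and compare with \eqref{act}. For $E_i$ it then follows from \eqref{EF} and Lemma \ref{hw}.

Let $S_k(t)\ket n=(\chi_{i_k}q^{-L_k(n)})^t\ket{n+t1_k}$, a nonzero multiple of $X_{x_{-k}}^t$. On any $V(\eta')$ define a row vector with entries in $\cB$ by
\[
\Theta=\xi\,\Xi_1\cdots\Xi_m,\qquad\Xi_k=\sum_{t\ge0}E_{i_k}^{(t)}\otimes S_k(t).
\]
Use the coproduct $\Delta E=1\otimes E+E\otimes K$, $\Delta F=F\otimes1+K^{-1}\otimes F$. Write $v\cdot v'$ for the projection of $v\otimes v'\in V(\eta')\otimes V(\eta)$ to $V(\eta'+\eta)$. The formula $\Delta E_i^{(n)}=\sum_{s+t=n}q_i^{st}E_i^{(s)}\otimes E_i^{(t)}K_i^s$ gives
\begin{equation}\label{prod}
\phi_{\eta'+\eta}(v\cdot v')=\Theta(v)\,\phi_\eta(v')\qquad\text{at }\chi=q^\eta .
\end{equation}

Let $\omega$ be the sum of the fundamental weights with index outside $J$. Put $V=V(\omega)$ and $N_k=N_k(\omega)$. Then $N_k>0$, since the root $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ lies outside $\Phi_J$. Let $v^k\in V$ be an extremal vector of weight $\omega^k$, with $\xi(v^0)=1$. A superscript $[k]$ will mean that only the first $k$ letters of $\bi$ are used.

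\begin{Lem}\label{extremal}
The vector $\phi_\omega^{[k-1]}(E_{i_k}^tv^k)$ is a nonzero multiple of $\ket{N_1,\dots,N_{k-1}}$ if $t=N_k$, and is zero otherwise. Hence $\phi^{[k]}_\omega(v^k)$ is a nonzero multiple of $\ket{N_1,\dots,N_k}$.
\end{Lem}
\begin{proof}
Use induction on $k$. The vector $E_{i_k}^tv^k$ vanishes for $t>N_k$, and is otherwise a nonzero multiple of $F_{i_k}^{N_k-t}v^{k-1}$. The computation above shows that $\phi^{[k-1]}_\omega$ intertwines $F_j$ with $F_j^{[k-1]}$. The latter kills $\ket{N_1,\dots,N_{k-1}}$ by \eqref{N} and \eqref{act}.
\end{proof}

\begin{Lem}\label{dense}
Let $B\in\cB$. If $B$ kills $\phi_\eta(V(\eta))$ at $\chi=q^{\eta+\omega}$ for every $\eta\in P_J^+$, then $B=0$.
\end{Lem}
\begin{proof}
Order $\Z^m$ lexicographically, starting from the last coordinate. By \eqref{prod}, the pairs $(\eta,n)$ for which $\ket n$ is the lowest term of some $\phi_\eta(v)$ form a semigroup $\Gamma$. It contains all $(\eta,0)$, and all $(\omega,(N_1,\dots,N_k,0,\dots,0))$ by Lemma \ref{extremal}. So it has full rank. If $B\ne0$, the coefficient of the lowest shift in $B$ vanishes on $\Gamma$. But this coefficient is a nontrivial combination of functions $q^{\ell(\eta,n)}$ with distinct rational linear forms $\ell$. These are distinct characters of $\Gamma$, hence linearly independent.
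\end{proof}

\subsection{Central characters}
\begin{Lem}\label{split}
Let $\lambda$ be real and regular, and let $\Theta_a$ be the entries of $\Theta$ in a weight basis of $V$. There are elements $Y_a$ in the image of $\cU_q(\g)$ such that all products $Y_a\Theta_{a'}$ lie in this image and $\sum_a\Theta_aY_a=1$.
\end{Lem}
\begin{proof}
Let $C\in\cU_q(\g)$ be central, with value $C(\chi)$ on the highest weight $\chi$. Taking products over the weights $\mu\ne\omega$ of $V$, put
\[
Z=\prod_\mu\big(\Delta C-C(\chi q^\mu)\big)\in\operatorname{End}V\otimes\cB,\qquad\zeta=\prod_\mu\big(C(\chi q^\omega)-C(\chi q^\mu)\big).
\]
Let $\chi=q^{\eta+\omega}$ and $V'=\phi_{\eta+\omega}(V(\eta+\omega))$. By \eqref{prod}, $\Theta$ acts on $V\otimes V'$ as the projection to the top summand. The operator $Z$ acts on that summand by $\zeta$, and it kills the other summands.

Let $v'\in\phi_\eta(V(\eta))$, and let $v\in V$ be a weight vector. Then $\Theta(v^0)=1$, and $\Theta(v)$ depends on $\chi$ only through a scalar factor. So \eqref{prod} shows that $v'$ and $\Theta(v)v'$ lie in $V'$. Since $\Theta$ kills $v\otimes v'-v^0\otimes\Theta(v)v'$, we obtain
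\[
Z(v\otimes v')=Z(v^0\otimes\Theta(v)v'),\qquad\Theta Z(v^0\otimes v')=\zeta v'.
\]
Let the index $0$ refer to $v^0$. By Lemma \ref{dense}, for all $\chi$,
\begin{equation}\label{rankone}
Z_{aa'}=Z_{a0}\Theta_{a'},\qquad\sum_a\Theta_aZ_{a0}=\zeta .
\end{equation}

Now return to the given $\lambda$. The $Z_{aa'}$ lie in the image of $\cU_q(\g)$, so it suffices to choose $C$ with $\zeta\ne0$ and put $Y_a=Z_{a0}/\zeta$. If there is no such $C$, then $\chi q^\mu$ and $\chi q^\omega$ have the same central character for some $\mu\ne\omega$. So some $\sigma\in W$ takes $\chi q^{\rho+\mu}$ to $\chi q^{\rho+\omega}$ on a sublattice of finite index. Taking absolute values gives $\sigma\lambda=\lambda$, so $\sigma\in W_J$ by regularity. Then $\sigma\chi=\chi$, and therefore $\sigma(\rho+\mu)=\rho+\omega$. This is impossible, since $|\rho+\mu|<|\rho+\omega|$.
\end{proof}

\begin{proof}[Proof of part 5]
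Let $T$ be bounded and strongly commute with the generators. The sesquilinear forms on $\cW$ are a bimodule over the polarized quantum torus, and we regard $T$ as the form $(T\psi,\psi')$. Let $\cC$ be its centralizer in the torus. This is a subalgebra that contains the generators, and it contains the inverse of each of its monomials.

Since $Y_a$ and $Y_a\Theta_{a'}$ lie in $\cC$, we have $Y_a[T,\Theta_{a'}]=0$. Multiplying on the left by $\Theta_a$ and summing over $a$ gives $\Theta_{a'}\in\cC$.

Suppose that the entries of $\Theta^{[k]}$ lie in $\cC$. By Lemma \ref{extremal}, $\Theta^{[k]}(v^k)$ and $\Theta^{[k]}(E_{i_k}v^k)$ are nonzero monomials, and their ratio is a multiple of $X_{x_{-k}}$. So $X_{x_{-k}}\in\cC$. As $\Xi_k$ is unipotent, the entries of $\Theta^{[k-1]}=\Theta^{[k]}\Xi_k^{-1}$ lie in $\cC$ as well. By descending induction, $X_{x_{-k}}\in\cC$ for all $k>0$.

Repeat the argument with the coproduct $\Delta E=1\otimes E+E\otimes K^{-1}$, $\Delta F=F\otimes1+K\otimes F$. This inverts the scalar in the definition of $S_k(t)$, and gives $X_{x_k}\in\cC$ for all $k>0$.

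Since $\cW$ is a core for each $X_{x_{\pm k}}$, the operator $T$ strongly commutes with all $\hat x_{\pm k}$. Modulo constants, these span the $u_k$ and $p_k$. By the Stone--von Neumann theorem, $T$ is a scalar.
\end{proof}

\section{Example}\label{sec:ex}
Let $\g=\mathfrak{sl}_4$, $J=\{1,3\}$ and $\bi=(2,1,3,2)$. For $i=2$ the word has the form (B), and the path is $r_2\to y_2\to l_2$. For $i=3$ it has the form (A), with $\nu_1=(3,2)$ and $\nu_2=(2,1)$, and the path is
\[
r_3\ \to\ x_4-x_1\ \to\ x_2-x_{-2}\ \to\ x_{-1}-x_{-4}\ \to\ l_3 .
\]
Lemma \ref{path} and \eqref{pol} give
\begin{align*}
e_2&=\sum_\pm e^{\pi b(\pm u_4-2p_4)},\\
e_3&=\sum_\pm\Big(e^{\pi b(\pm(u_3-u_4)-2p_3)}+e^{\pi b(\pm(u_1-u_2)-2p_1-2p_3+2p_4)}\Big).
\end{align*}
Exchanging the commuting letters $1$ and $3$ gives $e_1$. These are the paths found for this example in \cite{Ip5}.

\section{Further discussions}\label{sec:open}
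We have not proved irreducibility for rational $b^2$, or on the finitely many hyperplanes where $\lambda$ is not regular. For a maximal parabolic subgroup, the second exception is the single point $\lambda=0$. Regularity was used only to make $\zeta$ nonzero in \eqref{rankone}. When $\zeta=0$ one still has $Z_{a0}[T,\Theta_{a'}]=0$, and an analytic argument would be needed to cancel the factors $Z_{a0}$. For $J=\emptyset$ in type $A$, singular $\lambda$ are covered by the different method of \cite{IT}.

\end{document}
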